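\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\eb}{\mathbf{e}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Conic divisorial ideals by elimination]{Conic divisorial ideals of Hibi rings and stable set rings by elimination of variables}
\author{Claude}
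\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13C14; Secondary 13F65, 14M25, 16S38}
\keywords{Conic divisorial ideals, Toric rings, Hibi rings, Stable set rings, Fourier--Motzkin elimination}

\begin{abstract}
We give a short proof of the description of the conic divisorial ideals of Hibi rings and of stable set rings of perfect graphs.
It starts from the definition of a conic ideal and eliminates one variable at a time, without using zonotopes or matroids.
As complements, we give a counterexample to a conjecture of Matsushita on chain polytopes and shorten his construction of non-commutative crepant resolutions.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic $0$.

\subsection{Backgrounds}
Let $R$ be a toric ring, that is, the semigroup ring of the lattice points of a rational polyhedral cone.
The conic divisorial ideals of $R$, studied in \cite{BG1,Bru}, form a finite family of isomorphism classes of maximal Cohen--Macaulay (MCM) modules of rank one.
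Their direct sum has an endomorphism ring of finite global dimension (\cite{FMS,SpVdB}), and a smaller sum sometimes gives a non-commutative crepant resolution (NCCR).
For such constructions one needs to locate the conic classes in the divisor class group $\Cl(R)$.
The main theorem of Matsushita's paper \cite{Mat1} does this for the following two families.

\subsection{Hibi rings}
The Hibi ring $\kk[P]$ of a finite poset $P$ is the toric ring of its order polytope (\cite{Hibi,Sta}).
Higashitani and Nakajima described its conic classes by inequalities indexed by chordless cycles (\cite[Theorem 2.4]{HN}).
Matsushita found a gap in their proof that the inequalities are sufficient, and gave a different proof (\cite[Theorem 3.4 and Remark 3.5]{Mat1}).

\subsection{Stable set rings}
The stable set ring $\kk[\Stab_G]$ of a perfect graph $G$ is the toric ring of its stable set polytope.
Its conic classes were determined in \cite[Theorem 3.9]{Mat1}.
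Here the inequalities are indexed by pairs of multisets of maximal cliques.

\subsection{Main Results}
Our purpose is to give a simpler proof of both descriptions.

\begin{thm}[{\cite[Theorem 1.2]{Mat1}; see Theorem~\ref{hibi}}]\label{A}
Let $P$ be a poset, and suppose that the Hasse diagram of $\widehat P$ has $d+1$ vertices and $n$ edges.
The conic classes in $\Cl(\kk[P])\cong\ZZ^{n-d}$ are exactly the lattice points of the region $\calC(P)$ defined by \eqref{CP}.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{Mat1}; see Theorem~\ref{stab}}]\label{B}
Let $G$ be a perfect graph whose maximal cliques are $Q_0,\ldots,Q_n$.
The conic classes in $\Cl(\kk[\Stab_G])\cong\ZZ^n$ are exactly the lattice points of the region $\calC(G)$ defined by \eqref{CG}.
\end{thm}

The proof in \cite{Mat1} represents the conic classes by a half-open zonotope.
It identifies this set with the interior of the closed zonotope, using Chouinard's theorem on Krull semigroups \cite{Cho} and the description of faces by oriented matroids \cite{BLSWZ}.
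It then analyzes the vertices of a candidate polytope, once for each family.
The closest later work is \cite[Theorem 3.2]{Mat2}, which describes the half-open zonotope of any toric ring by the circuits of a matroid.
Its proof replaces the analysis of vertices by matroid duality, but still relies on the identification of the interior and on the description of faces.

We use none of these steps.
A divisorial ideal is conic when certain affine functions are simultaneously positive, and elimination of variables shows that the only obstruction is a sum of these functions equal to a non-positive constant.
This gives one inequality for each integer relation among the facet forms of the cone (Lemma~\ref{criterion}).
For stable set rings these are already the inequalities of Theorem~\ref{B}, so there is no need to decide which of them define facets.
For Hibi rings one induction reduces them to chordless cycles.
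Beyond the standard presentation of the rings and their class groups, the proof quotes no result.

The individual ingredients are known.
Lemma~\ref{FM} is an integral form of Carver's criterion \cite{Car}, proved by Fourier--Motzkin elimination (see \cite[Section 12.2]{Sch}).
The passage to strict inequalities goes back to Bruns \cite{Bru}, and the splitting of a cycle along a chord is the fourth step in the proof of \cite[Theorem 2.4]{HN}.
The statement of Lemma~\ref{criterion} also follows from \cite[Theorem 3.2]{Mat2}.
Our contribution is the direct route to the two theorems.

We add two complements, neither of which is needed for that proof.
Example~\ref{counter} disproves \cite[Conjecture 3.12]{Mat1}, and Theorem~\ref{nccr} recovers the NCCRs of \cite[Theorem 1.6]{Mat1}.
We do not revisit the results of \cite{Mat1} on weakly-symmetric rings, which are independent of Theorems~\ref{A} and~\ref{B}.

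\subsection{Organization}
Section~\ref{pre} fixes notation.
Section~\ref{conic} proves Theorems~\ref{A} and~\ref{B} and ends with the counterexample.
Section~\ref{sec_nccr} treats the NCCRs.

\section{Preliminaries}\label{pre}

Write $[n]=\{1,\ldots,n\}$, and let $\langle-,-\rangle$ be the standard inner product.
For a vector $u$, let $u^+$ and $u^-$ have entries $\max(u_i,0)$ and $\max(-u_i,0)$, and put $|u|=\sum_i|u_i|$.

\subsection{Preliminaries on toric rings and conic divisorial ideals}
Consider a pointed $d$-dimensional rational polyhedral cone in $\RR^d$.
Let $\sigma_1,\ldots,\sigma_n$ be its \emph{facet forms}, that is, the primitive integral linear forms which are non-negative on the cone and define its facets.
Put $\sigma=(\sigma_1,\ldots,\sigma_n)$.
For $a\in\ZZ^n$, let $T(a)$ be the $\kk$-span of the Laurent monomials $t^x$, $x\in\ZZ^d$, with $\sigma_i(x)\ge a_i$ for all $i$.
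The toric ring of the cone is $R=T(0)$.

The modules $T(a)$ represent all isomorphism classes of divisorial ideals, and $a\mapsto T(a)$ induces an isomorphism
\[
\ZZ^n/\sigma(\ZZ^d)\cong\Cl(R)
\]
(\cite[Section 4.F]{BG2}).

\begin{defi}[{\cite[Section 3]{BG1}}]
The ideal $T(a)$ is \emph{conic} if some $x\in\RR^d$ satisfies $a_i-1<\sigma_i(x)\le a_i$ for all $i\in[n]$.
\end{defi}

This depends only on the class of $a$ modulo $\sigma(\ZZ^d)$.
By a \emph{relation} we mean a vector $u\in\ZZ^n$ with $\sum_iu_i\sigma_i=0$.

\subsection{Preliminaries on Hibi rings}
Let $\widehat P$ be obtained from a finite poset $P$ by adjoining a least element $\hat0$ and a greatest element $\hat1$.
Let $\calH$ be its Hasse diagram, with $d+1$ vertices and $n$ edges, each edge directed upward.
Take coordinates $x_p$ $(p\ne\hat1)$ on $\RR^d$ and put $x_{\hat1}=0$.
Then $\kk[P]$ is the toric ring with facet forms
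\[
\sigma_e(x)=x_p-x_q\qquad\text{for the edges $e\colon p\to q$ of $\calH$}
\]
(\cite{Hibi,Sta}).

Number the edges so that $e_1,\ldots,e_d$ form a spanning tree.
Any integer values of $\sigma_{e_1},\ldots,\sigma_{e_d}$ are attained at exactly one $x\in\ZZ^d$, found by moving along the tree from $\hat1$.
Hence every class has a unique representative
\[
a(z)=(0,\ldots,0,z_1,\ldots,z_{n-d}),\qquad z\in\ZZ^{n-d}.
\]
This is the identification $\Cl(\kk[P])\cong\ZZ^{n-d}$ in Theorem~\ref{A}.

\subsection{Preliminaries on stable set rings}
Let $G$ be a perfect graph on $[d]$ with maximal cliques $Q_0,\ldots,Q_n$.
The ring $\kk[\Stab_G]$ is generated by the monomials $t_0\prod_{v\in W}t_v$, where $W$ is a stable set of $G$.
By \cite[Theorem 3.1]{Chv} and \cite{OH1}, it is the toric ring with the following $n+d+1$ facet forms on $\RR^{d+1}$:
\[
\sigma_i(x)=x_0-\sum_{v\in Q_i}x_v\quad(0\le i\le n),\qquad
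\sigma_{n+v}(x)=x_v\quad(v\in[d]).
\]
The forms $\sigma_0,\sigma_{n+1},\ldots,\sigma_{n+d}$ are a $\ZZ$-basis of the integral linear forms.
Hence every class has a unique representative
\[
a(z)=(0,z_1,\ldots,z_n,0,\ldots,0),\qquad z\in\ZZ^n.
\]
This is the identification $\Cl(\kk[\Stab_G])\cong\ZZ^n$ in Theorem~\ref{B}.

\subsection{Preliminaries on graph theory}
A \emph{cycle} $C$ of $\calH$ is a cycle of the underlying simple graph together with a direction of travel.
As in \cite{HN,Mat1}, a cycle without chords is called a \emph{circuit}.
Let $\supp^+(C)$ and $\supp^-(C)$ be the sets of edges which $C$ traverses upward and downward.
Let $\vb(C)\in\ZZ^n$ have entries $1$ on $\supp^+(C)$, $-1$ on $\supp^-(C)$, and $0$ elsewhere.

A \emph{flow} is a vector $u\in\ZZ^n$ whose sum over the incoming edges equals its sum over the outgoing edges at every vertex.
Each $\vb(C)$ is a flow.
The vanishing of the coefficient of $x_p$ in $\sum_eu_e\sigma_e$ is the flow condition at $p\ne\hat1$, and the condition at $\hat1$ follows by adding the others.
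Thus the relations for $\kk[P]$ are the flows.

\section{Conic divisorial ideals of toric rings}\label{conic}

\subsection{Description of conic divisorial ideals of toric rings}
Below, a \emph{sum} of members of a family has at least one term and may repeat terms.

\begin{lem}\label{FM}
Let $F$ be a finite family of affine functions on $\RR^d$ with integer coefficients.
If every sum of members of $F$ which is constant is positive, then there is a point at which all members of $F$ are positive.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear.
Write each $f\in F$ as $c_fx_d+\bar f(x_1,\ldots,x_{d-1})$.
Consider the functions
\[
f\quad(c_f=0)\qquad\text{and}\qquad |c_g|f+c_fg\quad(c_f>0>c_g),
\]
where $f,g\in F$.
They do not involve $x_d$, and they inherit the hypothesis because they are sums of members of $F$.
So they are all positive at some $x'\in\RR^{d-1}$.
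In particular,
\[
-\bar f(x')/c_f<\bar g(x')/|c_g|\qquad\text{whenever }c_f>0>c_g.
\]
We can therefore choose $x_d$ above every $-\bar f(x')/c_f$ with $c_f>0$ and below every $\bar g(x')/|c_g|$ with $c_g<0$.
All members of $F$ are positive at $(x',x_d)$.
\end{proof}

\begin{lem}\label{criterion}
For $a,u\in\ZZ^n$, put $s_a(u)=|u^+|-\langle u,a\rangle$.
Then $T(a)$ is conic if and only if $s_a(u)\ge1$ for every nonzero relation $u$.
\end{lem}

\begin{proof}
Put $f_i=a_i-\sigma_i$.
Then $T(a)$ is conic when some $x$ satisfies $0\le f_i(x)<1$ for all $i$.
Subtracting from $x$ a small vector in the interior of the cone increases every $f_i(x)$ slightly.
So $T(a)$ is conic if and only if the $2n$ functions $f_i$ and $1-f_i$ are all positive at some point.

A sum of these functions has the form
\begin{equation}\label{sum}
\sum_ik_i(1-f_i)+\sum_il_if_i=|k|-\langle u,a\rangle+\sum_iu_i\sigma_i,
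\qquad u=k-l,
\end{equation}
with $k,l\in\ZZ_{\ge0}^n$ not both zero.
It is constant exactly when $u$ is a relation.

If $T(a)$ is conic and $u$ is a nonzero relation, then \eqref{sum} with $(k,l)=(u^+,u^-)$ shows that the integer $s_a(u)$ is positive.
Conversely, assume the stated inequalities, and let \eqref{sum} be constant.
If $u=0$, its value is $|k|>0$.
If $u\ne0$, its value is at least $s_a(u)\ge1$, since $|k|\ge|u^+|$.
Hence $T(a)$ is conic by Lemma~\ref{FM}.
\end{proof}

\subsection{Conic divisorial ideals of Hibi rings}
Let $\calC(P)$ be the set of $z\in\RR^{n-d}$ such that
\begin{equation}\label{CP}
-|\supp^-(C)|+1\le\sum_{i=1}^{n-d}\vb(C)_{e_{d+i}}\,z_i\le|\supp^+(C)|-1
\end{equation}
for every circuit $C$ of $\calH$.

\begin{thm}\label{hibi}
For $z\in\ZZ^{n-d}$, the divisorial ideal $T(a(z))$ of $\kk[P]$ is conic if and only if $z\in\calC(P)$.
\end{thm}

\begin{proof}
Write $s=s_{a(z)}$.
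The right inequality of \eqref{CP} says $s(\vb(C))\ge1$, and the left one says the same for the reverse of $C$.
By Lemma~\ref{criterion}, they hold if $T(a(z))$ is conic.

Conversely, let $z\in\calC(P)$.
By the same lemma, it suffices to prove $s(u)\ge1$ for every nonzero flow $u$.
We use induction on $|u|$.
Delete the edges with $u_e=0$ and reverse those with $u_e<0$.
In the resulting graph, every vertex with an incoming edge has an outgoing edge, so there is a directed cycle $C$.
Regarded as a cycle of $\calH$, it has $\vb(C)_e$ of the same sign as $u_e$ on each of its edges.

If $u\ne\vb(C)$, then $\vb(C)$ and $u-\vb(C)$ are smaller nonzero flows which nowhere have opposite signs.
Hence $s(u)=s(\vb(C))+s(u-\vb(C))\ge2$.

If $u=\vb(C)$ and $C$ has a chord, the chord splits $C$ into shorter cycles $C_1,C_2$ with $u=\vb(C_1)+\vb(C_2)$.
Exactly one of them traverses the chord upward.
Hence $s(u)=s(\vb(C_1))+s(\vb(C_2))-1\ge1$.

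If $u=\vb(C)$ and $C$ has no chord, then $s(u)\ge1$ by \eqref{CP}.
\end{proof}

\subsection{Conic divisorial ideals of stable set rings}
For finite multisets $I,J$ on $\{0,\ldots,n\}$ and $v\in[d]$, put
\[
m_{IJ}(v)=\#\{i\in I:v\in Q_i\}-\#\{j\in J:v\in Q_j\},
\]
counting with multiplicity.
Let $X_{IJ}^+$ and $X_{IJ}^-$ be the sets of vertices where $m_{IJ}$ is positive and negative.
With the convention $z_0=0$, let $\calC(G)$ be the set of $z\in\RR^n$ such that
\begin{equation}\label{CG}
-|J|+\sum_{v\in X_{IJ}^-}m_{IJ}(v)+1
\le\sum_{i\in I}z_i-\sum_{j\in J}z_j
\le|I|+\sum_{v\in X_{IJ}^+}m_{IJ}(v)-1
\end{equation}
for all disjoint $I,J$ with $|I|=|J|\ge1$.
(The pair $I=J=\emptyset$, which would give $1\le0\le-1$, is tacitly excluded in \cite{Mat1}.)

\begin{thm}\label{stab}
For $z\in\ZZ^n$, the divisorial ideal $T(a(z))$ of $\kk[\Stab_G]$ is conic if and only if $z\in\calC(G)$.
\end{thm}

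\begin{proof}
Comparing coefficients of $x_0$ and $x_v$, we see that $u$ is a relation if and only if
\begin{equation}\label{rel}
\sum_{i=0}^nu_i=0\qquad\text{and}\qquad u_{n+v}=\sum_{i\,:\,v\in Q_i}u_i\quad(v\in[d]).
\end{equation}
Let $I$ and $J$ contain each $i\in\{0,\ldots,n\}$ with multiplicities $u_i^+$ and $u_i^-$.
By \eqref{rel}, this is a bijection from the nonzero relations to the disjoint pairs with $|I|=|J|\ge1$, and $u_{n+v}=m_{IJ}(v)$.
Thus
\[
s_{a(z)}(u)=|I|+\sum_{v\in X_{IJ}^+}m_{IJ}(v)-\sum_{i\in I}z_i+\sum_{j\in J}z_j.
\]
The right inequality of \eqref{CG} is therefore $s_{a(z)}(u)\ge1$, and the left one is $s_{a(z)}(-u)\ge1$.
The theorem follows from Lemma~\ref{criterion}.
\end{proof}

This completes the proofs of Theorems~\ref{A} and~\ref{B}.

\begin{remark}
The region $\calC(G)$ is a polytope.
Indeed, $s_{a(z)}$ is additive on each orthant, also for real $z$, and the relations in an orthant form a finitely generated monoid by Gordan's lemma.
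So finitely many of the inequalities \eqref{CG} imply the rest.
Those with $I=\{i\}$ and $J=\{0\}$ give boundedness.
\end{remark}

Now let $G$ be the comparability graph of a poset $P$, whose maximal cliques are the maximal chains of $P$.
According to \cite[Conjecture 3.12]{Mat1}, two subfamilies of \eqref{CG} should suffice to describe the conic classes.
The first is attached to the circuits of $\calH$.
A circuit made of two upward paths of length two contributes only inequalities of the form $|z_Q-z_{Q'}|\le1$.
The second consists of inequalities of the form
\begin{equation}\label{X}
|z_A+z_B-z_{A'}-z_{B'}|\le1,
\end{equation}
where $A,B,A',B'$ are maximal chains with $A\cup B=A'\cup B'$.
The following counterexample adapts a tie-breaking construction from the theory of weighted voting games (\cite{TZ}).

\begin{ex}\label{counter}
Let $P$ be the ordinal sum of antichains of sizes $3,1,3,1,3$.
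Label the elements of each three-element antichain by $0,1,3$.
A maximal chain is then a word $Q\in\{0,1,3\}^3$.
Let $w(Q)$ be the sum of its letters, and take $Q_0=000$.
The words with $w(Q)=4$ are the members of
\[
I=\{013,\,130,\,301\}\qquad\text{and}\qquad J=\{031,\,310,\,103\}.
\]
Put $z_Q=1$ if $w(Q)>4$ or $Q\in I$, and $z_Q=0$ otherwise.
Since $m_{IJ}=0$, the right inequality of \eqref{CG} would read $3\le2$.
So the class $z$ is not conic.

However, $z$ satisfies both conjectured families.
Every circuit of $\calH$ is made of two upward paths of length two, and $|z_Q-z_{Q'}|\le1$ always holds.
If \eqref{X} failed, we could assume $z_A=z_B=1$ and $z_{A'}=z_{B'}=0$.
Then
\[
8\le w(A)+w(B)=w(A')+w(B')\le8,
\]
which forces $A,B\in I$ and $A',B'\in J$.
But a word of $J$ agrees with each word of $I$ in exactly one of the three positions, so $A'\not\subset A\cup B$, a contradiction.
\end{ex}

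\section{Construction of NCCRs for a special family of stable set rings}\label{sec_nccr}

\subsection{Perfect graphs $G_{r_1,\ldots,r_n}$}
Let $n\ge3$ and $r_1,\ldots,r_n\ge1$.
Take pairwise disjoint sets $Q_i^+,Q_i^-$ of size $r_i$ for $i\in[n]$, and put
\[
Q_0=Q_1^-\cup\cdots\cup Q_n^-,\qquad Q_i=Q_i^+\cup(Q_0\setminus Q_i^-).
\]
The graph $G=G_{r_1,\ldots,r_n}$ of \cite{Mat1} is the union of the complete graphs on $Q_0,\ldots,Q_n$.
Each vertex of $Q_i^+$ has closed neighborhood $Q_i$.
It follows that $G$ is chordal, hence perfect, and that its maximal cliques are $Q_0,\ldots,Q_n$.
They all have the same size, so $R=\kk[\Stab_G]$ is Gorenstein (\cite[Theorem 2.1]{OH2}).

\subsection{Preliminaries on non-commutative resolutions}
For a nonzero reflexive $R$-module $M$, the ring $\End_R(M)$ is an \emph{NCCR} if it is MCM over $R$ and has finite global dimension.

Let $S$ be the polynomial ring with one variable $X_j$ for each facet form $\sigma_j$.
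Grade it by $\Cl(R)=\ZZ^n$, giving $X_j$ the class of the $j$-th unit vector.
For each $i\in[n]$ there are $r_i+1$ variables of degree $\eb_i$, coming from the clique $Q_i$ and the vertices in $Q_i^+$.
There are $r_i$ variables of degree $-\eb_i$, coming from the vertices in $Q_i^-$.
The remaining variable $X_0$ has degree $-\eb_1-\cdots-\eb_n$.

The map $t^x\mapsto X^{\sigma(x)-a(z)}$ identifies $T(a(z))$ with $S_{-z}$.
We use two standard facts: $\Hom_R(S_\mu,S_\chi)=S_{\chi-\mu}$, acting by multiplication, and conic ideals are MCM (\cite{BG1,BG2}).

\begin{thm}[{\cite[Theorem 1.6]{Mat1}}]\label{nccr}
Let $\calL=\{\chi\in\ZZ^n:0\le\chi_i\le r_i\text{ for all }i\}$.
Then $E=\End_R(\bigoplus_{\chi\in\calL}S_\chi)$ is an NCCR of $R$.
\end{thm}

\subsection{Proof of Theorem~\ref{nccr}}
We use Koszul complexes as in \cite{SpVdB,HN,Mat1}.
Applying them on both sides of the box $\calL$ avoids the reduction to conic degrees which \cite{Mat1} takes from \cite{SpVdB}.

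\begin{proof}
We have $E=\bigoplus_{\chi,\mu\in\calL}S_{\chi-\mu}$.
By \eqref{rel}, a nonzero relation $u$ has entry $\pm u_i$ at each vertex of $Q_i^\pm$.
If $|z_i|\le r_i$ for all $i$, then
\[
s_{a(z)}(u)=\sum_{i=0}^nu_i^++\sum_{i=1}^n\bigl(r_i|u_i|-u_iz_i\bigr)\ge1.
\]
So each $S_{\chi-\mu}$ is conic by Lemma~\ref{criterion}, and $E$ is MCM.

Consider the exact functor $\Phi(N)=\bigoplus_{\chi\in\calL}N_\chi$ from graded $S$-modules to left $E$-modules, and put $\Pi_\mu=\Phi(S(-\mu))$.
We claim that $\Pi_\mu$ has finite projective dimension for every $\mu\in\ZZ^n$.
We use lexicographic induction on the pair $(|(\mu-r)^+|,|\mu^-|)$, where $r=(r_1,\ldots,r_n)$.
If $\mu\in\calL$, then $\Pi_\mu$ is a direct summand of $E$.
Otherwise choose $i$ with $\mu_i<0$ or $\mu_i>r_i$.
Let $Y$ be the set of variables whose degree has positive $i$-th coordinate in the first case, and negative $i$-th coordinate in the second.
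Then $(S/(Y))(-\mu)$ vanishes in all degrees in $\calL$.
Applying $\Phi$ to its Koszul resolution gives a finite resolution of $\Pi_\mu$ by direct sums of modules $\Pi_\nu$, where $\nu-\mu$ is the sum of the degrees of a nonempty subset of $Y$.

In the first case $\nu=\mu+p\eb_i$ with $1\le p\le r_i+1$.
Then $\nu_i\le r_i$, so the first entry of the pair is unchanged and the second decreases.
In the second case $\nu\le\mu$ coordinatewise and $\nu_i<\mu_i$, so the first entry decreases.
This proves the claim.

Finally, grade $E$ by total degree in the variables.
Then $E_0=\kk^{\calL}$, and $E/E_{>0}=\bigoplus_{\mu\in\calL}\Phi(\kk(-\mu))$.
This module has finite projective dimension, by the claim and the Koszul complex on all variables.
For a noetherian non-negatively graded $\kk$-algebra whose degree zero part is a finite product of copies of $\kk$, the global dimension equals the projective dimension of $E/E_{>0}$ (see \cite{Eil}).
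Hence $E$ has finite global dimension.
\end{proof}

\end{document}
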